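\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\br}{\bar r}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\angles}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deformed catenoidal solutions without gluing]{Deformed catenoidal solutions of the fractional Allen--Cahn equation without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

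\begin{abstract}
We give a short proof of the theorem of Chan, Liu and Wei that, for $\frac12<s<1$, the fractional Allen--Cahn equation in $\R^3$ has solutions whose zero set is catenoidal near its neck and grows like $r^{2/(2s+1)}$ at infinity. The infinite dimensional reduction is replaced by one application of the Schauder--Tychonoff theorem in the unit ball of $L^\infty$. We also prove directly that these solutions are unstable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Allen--Cahn equation}

We study entire solutions of
\begin{equation}\label{eq:AC}
\Ds u+u^3-u=0\quad\text{in }\R^3,
\end{equation}
where $\Ds$ has symbol $|\cdot|^{2s}$. For $s=1$, the transition layers of this equation are modelled on minimal surfaces \cite{Modica}. Conversely, solutions have been built near nondegenerate minimal hypersurfaces of compact manifolds by Pacard and Ritor\'e \cite{PR}, and near large dilations of the catenoid and of other surfaces of finite total curvature by del Pino, Kowalczyk and Wei \cite{DKW}. Axially symmetric solutions with two ends were studied further by Gui, Liu and Wei \cite{GLW}. In all these works the layer has exponential tails.

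\subsection{The fractional case}

For $s\in(\frac12,1)$ the limiting energy is still the classical perimeter \cite{SV}, but the tails are algebraic. Two layers at distance $2F$ then interact with a force of order $F^{-2s}$, which the ends of a catenoid cannot ignore. Chan, Liu and Wei \cite{CLW} showed that the ends are governed by $\Delta F=cF^{-2s}$, and constructed the corresponding solutions. A similar equation appears in the nonlocal catenoid of D\'avila, del Pino and Wei \cite{DDW}.

The proof in \cite{CLW} is, to our knowledge, the only one available. It expands $\Ds$ in Fermi coordinates, develops a weighted linear theory in the Caffarelli--Silvestre extension, solves a system coupling many inner problems with an outer one, and inverts the linearization of the reduced equation. The purpose of this paper is to prove the same theorem without these four steps.

\subsection{A brief description}

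We write \eqref{eq:AC} as $u=G*g(u)$, where $G$ is a positive kernel of mass one. Two devices are then used.

First, the approximate solution attached to a surface $\Gamma$ is the convolution of a radial kernel with the function that equals $\pm1$ on the two sides of $\Gamma$. It needs no cut-off and already contains the interaction of the ends. Its error is read off from spherical means, which in $\R^3$ are computed by Archimedes' theorem.

Second, we impose no orthogonality condition on the correction $\xi$. Instead, a local average of $\xi$ is fed back into the mean curvature of $\Gamma$, so that $\Gamma$ is obtained from $\xi$ by solving an initial value problem. The feedback subtracts a small positive kernel from the positive kernel of the linearized map. Near $\Gamma$ the difference is still positive and has smaller mass. Hence the unit ball of $L^\infty$ is mapped into itself.

Throughout, $x=(x',x_3)$ and
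\[
\beta=\frac{2}{2s+1},\qquad r_\eps=\Big(\frac{|\log\eps|}{\eps}\Big)^{\frac{2s-1}{2}}.
\]

\begin{thm}\label{thm:main}
Let $\frac12<s<1$. For all sufficiently small $\eps>0$, equation \eqref{eq:AC} has a smooth solution $u:\R^3\to(-1,1)$, rotationally symmetric and even in $x_3$, whose zero set is a smooth surface
\[
M_\eps=\{x:\ |x'|\ge\eps^{-1},\ |x_3|=F_\eps(|x'|)\},\qquad F_\eps(\eps^{-1})=0,
\]
with the following properties.
\begin{enumerate}
\item[(i)] $F_\eps(r)=(1+o(1))\,\eps^{-1}\cosh^{-1}(\eps r)$ as $\eps\to0$, uniformly for $1<\eps r\le r_\eps$.
\item[(ii)] For each fixed $\delta_0>0$ there is $C$ such that $C^{-1}r^\beta\le F_\eps(r)\le Cr^\beta$ whenever $\eps r\ge\delta_0|\log\eps|\,r_\eps$ and $\eps$ is small.
\item[(iii)] There is $A=A(s)>0$ such that $F_\eps(r)/r^\beta\to A$ as $\eps r/(|\log\eps|\,r_\eps)\to\infty$, uniformly in $\eps$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.3]{CLW}, with the meaning of the asymptotics spelled out. The two thresholds are printed there as conditions on $r$. They refer to the rescaled radius $\eps r$, as in \cite[Section 6.2]{CLW}; note that $r_\eps<\eps^{-1}$, while $F_\eps$ is defined only for $r\ge\eps^{-1}$.

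A solution is called \emph{stable} if
\[
\cQ(\varphi):=\int_{\R^3}\big(\varphi\Ds\varphi+(3u^2-1)\varphi^2\big)\,dx\ge0\quad\text{for all }\varphi\in C_c^\infty(\R^3).
\]
The second result of \cite{CLW}, deduced there from the arguments of \cite{FS}, also has a short direct proof.

\begin{thm}\label{thm:unstable}
The solutions constructed for Theorem \ref{thm:main} are not stable.
\end{thm}

\begin{remark}
Several ideas come from earlier work. The reduced equation, its scales and its Emden--Fowler analysis are from \cite{CLW,DDW}. That convolving a characteristic function with a radial kernel detects mean curvature is the basis of threshold dynamics \cite{IPS,CSo}. Barriers made of a layer, its derivative and a small constant go back to \cite{FM}; for fractional barriers with a corrector, see \cite{IS}. Weighting a linearized convolution equation by its positive eigenfunction is familiar from \cite{DOPT}, and the gain in Proposition \ref{prop:linear} is Doeblin's minorization argument. The logarithmic cut-off argument for Theorem \ref{thm:unstable} is standard; see \cite{HRSV} for a nonlocal version. What we have not seen elsewhere is the use of the two devices above in place of a Lyapunov--Schmidt reduction. Our argument gives no uniqueness and no continuity in $\eps$, neither of which is part of the theorem of \cite{CLW}.
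\end{remark}

Section \ref{sec:outline} sets up the construction and states its steps. The error is computed in Section \ref{sec:error}, the linear estimate is proved in Section \ref{sec:linear}, and the fixed point is found in Section \ref{sec:fixed}. Section \ref{sec:reduced}, which does not use Sections \ref{sec:error}--\ref{sec:fixed}, treats the ordinary differential equation. The two theorems are proved in Sections \ref{sec:zero} and \ref{sec:unstable}.

\section{Outline of the construction}\label{sec:outline}

\subsection{Notations and the convolution equation}

Let $\angles{x}=(1+|x|^2)^{1/2}$ and $\alpha=\frac{2s-1}{3}$. We will use
\begin{equation}\label{eq:exponents}
\alpha<\tfrac13,\qquad 1+\alpha<2s,\qquad \alpha\beta<1-\beta,\qquad 2s\beta=2-\beta>1.
\end{equation}
The parameters are chosen in this order: $R\ge1$ large, $\lambda\in(0,1)$ small, and $\ell$ large. All estimates are asserted for $\ell\ge\ell_0(R,\lambda)$. The constants $c,C$ and those in $O(\cdot)$ depend only on $s$, whereas $C_*$ may also depend on $R$ and $\lambda$. A term $o(1)$ tends to zero as $\ell\to\infty$ with $R,\lambda$ fixed, uniformly in all other variables.

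We quote two facts specific to the fractional Laplacian.

\smallskip
(a) The heat kernel of $\Ds$ in $\R^3$ is $\mathcal K_t(x)=t^{-3/(2s)}\mathcal K_1(t^{-1/(2s)}x)$, where $\mathcal K_1$ is a smooth, positive, radially decreasing probability density with $\mathcal K_1\le C\angles{x}^{-3-2s}$; see \cite{BG}.

\smallskip
(b) There is an odd solution $w$ of $(-\p_{zz})^sw=w-w^3$ in $\R$ with $w(\pm\infty)=\pm1$ and $c\angles{z}^{-1-2s}\le w'(z)\le C\angles{z}^{-1-2s}$; see \cite[Theorems 2.4 and 2.7]{CS}.

\smallskip
Put
\[
G=2\int_0^\infty e^{-2t}\mathcal K_t\,dt,\qquad g(u)=\frac{3u-u^3}{2}.
\]
Then $G$ is the kernel of $2(\Ds+2)^{-1}$, so for bounded functions \eqref{eq:AC} is equivalent to
\begin{equation}\label{eq:conv}
u=G*g(u).
\end{equation}
By (a), $G$ is positive and radially decreasing, $\int G=1$, and $G\le C|x|^{-3-2s}$. Since $\|\nabla\mathcal K_t\|_{L^1}=Ct^{-1/(2s)}$ and $2s>1$, we have $\nabla G\in L^1$. Differentiating \eqref{eq:conv} repeatedly, we see that all derivatives of a bounded solution are bounded in terms of $\|u\|_\infty$.

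The one-dimensional kernel is the marginal $G_1(z)=\int_{\R^2}G(y,z)\,dy$. It is bounded, and $G_1'(z)=-2\pi zG(|z|)$ is integrable and $O(|z|^{-2-2s})$. Set
\[
V=g(w),\qquad b=g'(w)=\tfrac32(1-w^2),\qquad\text{so that}\quad w=G_1*V,\quad V'=bw'.
\]
We have $b\le C\angles z^{-2s}$ and $0<V'\le C\angles z^{-1-4s}\le C\angles z^{-2-2s}$. From $w''=G_1'*V'$ and $V''=g''(w)w'^2+bw''$ we get
\begin{equation}\label{eq:second}
|w''|\le C\angles z^{-2-2s},\qquad |V''|\le C\angles z^{-2-4s}.
\end{equation}

For $P\in\{w,V\}$ let $a_P(z)=\frac12\int_{|z|}^\infty\rho P'(\rho)\,d\rho$, and define
\[
q(z)=b(z)a_w(z)-a_V(z)=\frac12\int_{|z|}^\infty\rho\,w'(\rho)\big(b(z)-b(\rho)\big)\,d\rho,\qquad
\kappa=\frac{2}{\int_\R qw'}.
\]
Then $0<q\le Cb$, and $q'=b'a_w$ is bounded.

\begin{lem}\label{lem:corrector}
There is a Lipschitz function $\psi$ on $\R$ with $|\psi|\le Cb$ and $\psi-b\,G_1*\psi=b-\kappa q$.
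\end{lem}

The proof is in Section \ref{sec:corrector}.

\subsection{The surface and the approximate solution}

Let $\cB$ be the set of $\xi\in L^\infty(\R^3)$ with $\|\xi\|_\infty\le1$ that are rotationally symmetric and even in $x_3$. Fix a radial probability density $\eta\in C_c^\infty(B_1)$, and write
\[
\eta_R=R^{-3}\eta(\cdot/R),\qquad \xi_R=\eta_R*\xi,\qquad \br(x)=\max\{\ell,|x'|\},\qquad \tau=(\ell/\br)^{\alpha\beta}.
\]
For $\xi\in\cB$, consider the Lipschitz function
\[
\cH(x)=\big(1-w(2\max\{\ell,|x_3|\})\big)\big(\kappa+R\,\tau(x)\xi_R(x)\big).
\]
Let $\Gamma=\Gamma(\xi,\ell)$ be the surface of revolution whose meridian $(r(t),x_3(t))$ solves
\begin{equation}\label{eq:ode}
\dot r=\cos\theta,\qquad \dot x_3=\sin\theta,\qquad \dot\theta=\cH-\frac{\sin\theta}{r},\qquad (r,x_3,\theta)(0)=\Big(\ell,0,\frac\pi2\Big).
\end{equation}
It is of class $C^{2,1}$ and symmetric in $x_3$. With respect to the normal $\nu=-\sin\theta\,e_r+\cos\theta\,e_3$, its principal curvatures are $\dot\theta$ and $\sin\theta/r$. Their sum is $H=\cH|_\Gamma$. Let $F_C(r)=\ell\cosh^{-1}(r/\ell)$ be the catenoid with the same neck.

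\begin{prop}\label{prop:surface}
For every $\xi\in\cB$, the solution of \eqref{eq:ode} is global and $\Gamma=\{|x'|\ge\ell,\ |x_3|=F(|x'|)\}$, where $F(\ell)=0$, $F'>0$ on $(\ell,\infty)$, and
\begin{equation}\label{eq:F}
F'=(1+o(1))F_C'\quad\text{for }r\le4\ell,\qquad F=(1+o(1))F_C+O(r^\beta)\quad\text{for }r\ge4\ell.
\end{equation}
The function $m(x)=\max\{\ell,F(\br(x))\}$ equals $F(|x'|)$ for $|x'|\ge2\ell$, and
\begin{equation}\label{eq:m}
c\,\br^\beta\le m\le C\ell(\br/\ell)^\beta,\qquad |\nabla m|\le Cm/\br.
\end{equation}
\end{prop}

This is proved in Section \ref{sec:apriori}. We measure errors with the weights
\[
\omega=1-w(2m),\qquad \mu=\tau\omega.
\]
Thus $cm^{-2s}\le\omega\le Cm^{-2s}$, and
\begin{equation}\label{eq:H}
H=\kappa\omega+R\mu\,\xi_R\quad\text{on }\Gamma.
\end{equation}
By \eqref{eq:exponents} and \eqref{eq:m},
\begin{equation}\label{eq:small}
m/\br\le C\tau\le C,\qquad m^{-\alpha}\le C\ell^{-\alpha\beta}\tau=o(\tau),\qquad (\kappa+R)\,\omega\le1/\br.
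\end{equation}
Each $\varpi\in\{\br,m,\omega,\mu\}$ satisfies $|\nabla\log\varpi|\le C/\br$, and hence
\begin{equation}\label{eq:slow}
\varpi(x+X)=\varpi(x)\big(1+O(|X|/\br(x))\big)\quad\text{for }|X|\le\br(x)/2.
\end{equation}

Let $d$ be the signed distance to $\Gamma$, positive on the side that contains the axis, and let $\sigma=\sign d$. For $P\in\{w,V\}$ define the approximate solutions
\[
P_\Gamma=K_P*\sigma,\qquad K_P(x)=-\frac{P''(|x|)}{4\pi|x|}.
\]
The kernel $K_P$ is integrable, and its marginal is $2\pi\int_{|z|}^\infty\rho K_P(\rho)\,d\rho=\frac12P'(z)$. In particular $\int K_P=1$. The radial functions $G*K_V$ and $K_w$ have the same marginal, hence the same Fourier transform. Therefore
\begin{equation}\label{eq:exact}
G*V_\Gamma=w_\Gamma.
\end{equation}

\subsection{The error}

Let $\cT=\{x:|d(x)|\le m(x)^{2/3}\}$. For $x\in\cT$ we write $z=d(x)$, and $p$ denotes the point of $\Gamma$ nearest to $x$. Weights without an argument are evaluated at $x$. By \eqref{eq:slow}, their values at $p$ differ from these by a factor $1+O(m^{-1/3})$.

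\begin{prop}\label{prop:error}
For $x\in\cT$ and $P\in\{w,V\}$,
\[
P_\Gamma(x)=P(z)-a_P(z)H(p)+\big(1-P(2m)\big)+O(R^{1-\alpha}\mu).
\]
\end{prop}

The second term on the right is the effect of curvature and the third is that of the opposite end. The proof is in Section \ref{sec:error}.

\subsection{The fixed point problem}

Put $\delta=\min\{q(z):b(z)\ge\frac12\}>0$ and $\Phi=V'+\delta\lambda$. The next estimate, proved in Section \ref{sec:feedback}, takes the place of a linear theory in $\R^3$.

\begin{prop}\label{prop:linear}
For each $R$ there is $\lambda\in(0,1)$ such that, for all $\xi\in\cB$ and $x\in\cT$,
\[
\Big|b(z)\,G*\big(\Phi(d)\xi\big)(x)-\lambda q(z)\xi_R(p)\Big|\le\Phi(z)-\frac{\delta\lambda}{2}+o(1).
\]
\end{prop}

Let $I_\eps=[\eps^{-1}-1,\eps^{-1}+1]$ and $x_\eps=(\eps^{-1},0,0)$. Given $(\xi,\ell)\in\cB\times I_\eps$, we form $\Gamma(\xi,\ell)$ and set
\begin{gather}
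v=V_\Gamma+\omega\,\psi(d)+\lambda^{-1}R\mu\,\Phi(d)\,\xi,\qquad u=G*v,\label{eq:ansatz}\\
\tilde\xi=\frac{g(u)-V_\Gamma-\omega\,\psi(d)}{\lambda^{-1}R\mu\,\Phi(d)},\qquad \tilde\ell=\ell-w^{-1}\big(u(x_\eps)\big).\label{eq:map}
\end{gather}
If $\tilde\xi=\xi$, then $v=g(u)$, which is \eqref{eq:conv}. The scalar unknown $\ell$ serves only to place the neck of the zero set exactly at radius $\eps^{-1}$.

\begin{prop}\label{prop:fixed}
There are $R$ and $\lambda$ such that, for all small $\eps$, the map $(\xi,\ell)\mapsto(\tilde\xi,\tilde\ell)$ has a fixed point in $\cB\times I_\eps$. The corresponding $u$ solves \eqref{eq:AC}, and satisfies $|u|<1$, $u(x_\eps)=0$ and
\begin{equation}\label{eq:close}
|\ell-\eps^{-1}|\le C_*\ell^{-2s},\qquad |u-w(d)|\le C_*\ell^{-2s}\ \text{ in }\cT,\qquad |u-\sigma|\le C_*\ell^{-4s/3}\ \text{ in }\R^3\setminus\cT.
\end{equation}
\end{prop}

This is proved in Section \ref{sec:fixed}.

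\section{Computation of the error: spherical means}\label{sec:error}

For $p\in\Gamma$, let $(y,t)\in\R^2\times\R$ be Cartesian coordinates centered at $p$, with the $t$-axis in the direction $\nu(p)$. Put
\[
E(\rho)=\frac{\rho^2}{\br^2}+R^{1-\alpha}\mu\,\rho^{1+\alpha}.
\]

\begin{lem}[Local graph]\label{lem:graph}
There is $c_0=c_0(s)\in(0,1)$ such that the following holds for every $p\in\Gamma$, with the weights evaluated at $p$. In $B_{3c_0m}(p)$ we have $|D^2d|\le C/m$ and $\sigma=\sign(t-\gamma(y))$, where
\[
\gamma(0)=0,\qquad D\gamma(0)=0,\qquad |D^2\gamma|\le C/\br,\qquad |\gamma(y)-Q(y)|\le C|y|E(|y|).
\]
Here $Q(y)=\frac12D^2\gamma(0)[y,y]$, and $\Delta\gamma(0)=H(p)$.
\end{lem}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:small}, $|H|\le1/\br$. So both principal curvatures are at most $2/\br\le C/m$ in absolute value.

Let $\hat p\in\Gamma$ with $\rho=|\hat p-p|\le cm$ and $c$ small. Then $\hat p$ is joined to $p$ on $\Gamma$ by arcs of a parallel and a meridian of total length at most $C\rho$. If the points lie on the same side of $\{x_3=0\}$, this holds because $F$ is monotone. Otherwise $m=\ell$ and both points lie in $\{|x_3|\le c\ell\}$, where $F'\ge1$ by \eqref{eq:F}. Together with the curvature bound, this shows that $\Gamma$ is a single graph in a ball of radius comparable to $m$, with the stated bounds on $D^2\gamma$ and $D^2d$.

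Since $|\xi_R|\le1$ and $|\nabla\xi_R|\le C/R$, we have $|\xi_R(\hat p)-\xi_R(p)|\le C(\rho/R)^\alpha$. Hence \eqref{eq:H}--\eqref{eq:slow} give
\[
|H(\hat p)-H(p)|\le C\rho/\br^2+CR^{1-\alpha}\mu\rho^\alpha=CE(\rho)/\rho.
\]
Along the path, the curvature $\sin\theta/r$ changes by $O(\rho/\br^2)$, and the normal and the principal directions turn by $O(\rho/\br)$. Therefore $|D^2\gamma(y)-D^2\gamma(0)|\le CE(|y|)/|y|$, and Taylor's formula finishes the proof.
\end{proof}

Let $M(x,\rho)$ be the mean of $\sigma$ over $\p B_\rho(x)$, and write $[t]=\max\{-1,\min\{1,t\}\}$. We recall Archimedes' theorem: for normalized area on a sphere in $\R^3$, height and longitude are independent and uniformly distributed.

\begin{lem}[Spherical means]\label{lem:means}
After decreasing $c_0$, we have for $x\in\cT$ and $\rho>0$
\[
M(x,\rho)=\Big[\frac z\rho\Big]-H(p)\frac{(\rho^2-z^2)_+}{4\rho}+1-\Big[\frac{2m}{\rho}\Big]+
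\begin{cases}
O(E(\rho)),&\rho\le c_0m,\\
O(\rho/\br+m^{-1/3}),&\rho>c_0m.
\end{cases}
\]
\end{lem}

\begin{proof}
If $\rho\le|z|$, both sides equal $\sign z$ with no error.

Let $|z|<\rho\le c_0m$, so that $[2m/\rho]=1$. In the coordinates of Lemma \ref{lem:graph}, the sphere consists of the points $(y,t)$ with
\[
y=\sqrt{\rho^2-(t-z)^2}\;e,\qquad e\in S^1,\quad |t-z|\le\rho.
\]
Put $t_e=Q(e)(\rho^2-z^2)$. Both $|t_e|$ and $|\gamma(y)|$ are at most $C_1\rho^2/\br$, so $\sigma=\sign(t-t_e)$ when $|t|>C_1\rho^2/\br$. For the remaining $t$ we have
\[
\big||y|^2-(\rho^2-z^2)\big|=|t|\,|t-2z|\le C\rho^3/\br,
\]
and thus $|\gamma(y)-t_e|\le C\rho E(\rho)$. Consequently $\sigma=\sign(t-t_e)$ except on a set of normalized area $O(E(\rho))$. Moreover $|t_e|\le C(\rho/\br)(\rho-|z|)\le\rho-|z|$ if $c_0$ is small, so the mean of $\sign(t-t_e)$ in $t$ is $(z-t_e)/\rho$. The mean of $Q(e)$ over $S^1$ is $H(p)/4$, and the formula follows.

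Let $\rho>c_0m$. The term containing $H(p)$ is now $O(\rho/\br)$. If $\rho\ge\br/4$ or $\br\le4\ell$, then $\rho/\br\ge c_0/4$ and there is nothing to prove. Otherwise \eqref{eq:slow} gives $F(|X'|)=m+O(m\rho/\br)$ for $X\in\p B_\rho(x)$. Outside a set of normalized area $O(m/\br)=O(\rho/\br)$, we then have
\[
\sigma(X)=\sign(|X_3|-m)=\sign(X_3-m)+1-\sign(X_3+m).
\]
The mean of the right side is $[(x_3-m)/\rho]+1-[(x_3+m)/\rho]$. By symmetry we may assume $x_3\ge0$. Then $x_3-m$ and $z$ are both $O(m^{2/3})$, so this mean equals $[z/\rho]+1-[2m/\rho]+O(m^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:error}]
In polar coordinates,
\[
P_\Gamma(x)=-\int_0^\infty\rho P''(\rho)M(x,\rho)\,d\rho.
\]
Integration by parts gives
\[
-\int_0^\infty\rho P''(\rho)\Big[\frac z\rho\Big]d\rho=P(z),\qquad
-\int_0^\infty\rho P''(\rho)\frac{(\rho^2-z^2)_+}{4\rho}\,d\rho=a_P(z),
\]
and $-\int_0^\infty\rho P''=1$. These identities produce the three main terms. By \eqref{eq:second}, $|\rho P''|\le C\angles\rho^{-1-2s}$. As $1+\alpha<2s<2$, the errors in Lemma \ref{lem:means} contribute at most
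\[
C\Big(\frac{m^{2-2s}}{\br^2}+R^{1-\alpha}\mu+\frac{m^{1-2s}}{\br}+m^{-2s-\frac13}\Big),
\]
which is $O(R^{1-\alpha}\mu)$ by \eqref{eq:small}.
\end{proof}

For the two smaller terms of \eqref{eq:ansatz}, a first order approximation is enough.

\begin{lem}[Freezing]\label{lem:freeze}\leavevmode
\begin{enumerate}
\item If $\varpi\in\{\omega,\mu\}$ and $\|\chi\|_{L^\infty(\R^3)}\le1$, then $G*(\varpi\chi)=\varpi\,G*\chi+o(\mu)$ in $\R^3$.
\item If $\chi:\R\to\R$ is bounded and Lipschitz, then $|G*\chi(d)(x)-G_1*\chi(z)|\le C\Lip(\chi)\,m^{-\alpha}$ for $x\in\cT$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use \eqref{eq:slow} for $|X|\le\br/2$, and $\varpi\le C\ell^{-2s}$ for $|X|>\br/2$. By \eqref{eq:small},
\[
\int G(X)|\varpi(x+X)-\varpi(x)|\,dX\le C\frac{\omega}{\br}+C\ell^{-2s}\br^{-2s}\le C\Big(\frac1\ell+\ell^{-2s}\Big)\,\omega\,\frac m\br=o(\mu).
\]
(2) Since $d$ is $1$-Lipschitz, Lemma \ref{lem:graph} gives
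\[
|d(x+X)-z-\nu(p)\cdot X|\le C\min\{|X|,|X|^2/m\}\le Cm^{-\alpha}|X|^{1+\alpha}.
\]
It remains to note that $\int G(X)|X|^{1+\alpha}dX<\infty$ and $\int G(X)\chi(z+\nu(p)\cdot X)\,dX=G_1*\chi(z)$.
\end{proof}

\section{Linear estimates}\label{sec:linear}

\subsection{The corrector: Proof of Lemma \ref{lem:corrector}}\label{sec:corrector}

Because $b\in L^1$ and $G_1$ is bounded, the operator $T\chi=\sqrt b\,G_1*(\sqrt b\,\chi)$ is Hilbert--Schmidt on $L^2(\R)$. Its kernel is symmetric and positive, and it fixes the positive function $\sqrt b\,w'$. By the Perron--Frobenius theorem, $1$ is its largest eigenvalue and is simple.

The function $(b-\kappa q)/\sqrt b$ is in $L^2$. It is orthogonal to $\sqrt b\,w'$, since $\int bw'=\int V'=2=\kappa\int qw'$. By the Fredholm alternative it equals $\chi-T\chi$ for some $\chi\in L^2$. Then $\psi=\sqrt b\,\chi$ is integrable and solves
\[
\psi=b\,G_1*\psi+b-\kappa q.
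\]
Hence $G_1*\psi$ is bounded and $|\psi|\le Cb$. As $G_1'\in L^1$, the right side is then Lipschitz. \qed

\subsection{The feedback: Proof of Proposition \ref{prop:linear}}\label{sec:feedback}

The quantity to be estimated is $\int k(X)\xi(X)\,dX$, where
\[
k(X)=b(z)G(x-X)\Phi(d(X))-\lambda q(z)\eta_R(p-X).
\]
By Lemma \ref{lem:freeze}(2) and the identity $b\,G_1*V'=V'$, the first term of $k$ has integral $V'(z)+\delta\lambda b(z)+o(1)$. The second has integral $\lambda q(z)$. Since $b\le\frac32$, the choice of $\delta$ gives $\delta b-q\le\delta/2$ on $\R$. Fix $Z=Z(s)$ such that $\delta b+q\le\delta/2$ for $|z|\ge Z$.

If $|z|\ge Z$, the triangle inequality yields
\[
\int|k|\le V'+\lambda(\delta b+q)+o(1)\le\Phi-\frac{\delta\lambda}2+o(1).
\]
If $|z|\le Z$, then for $X\in B_R(p)$ the first term of $k$ is at least $b(Z)G(R+Z)\min_{[-R,R]}V'$, a positive number that depends only on $s$ and $R$. So $k\ge0$ everywhere once $\lambda=\lambda(R)$ is small, and
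\[
\int|k|=\int k=V'+\lambda(\delta b-q)+o(1)\le\Phi-\frac{\delta\lambda}2+o(1).
\]
As $|\xi|\le1$, this proves the proposition. \qed

\section{The fixed point: Proof of Proposition \ref{prop:fixed}}\label{sec:fixed}

\subsection{Invariance}

By \eqref{eq:exact} and Lemma \ref{lem:freeze}(1), in all of $\R^3$,
\begin{equation}\label{eq:u}
u=w_\Gamma+\omega\,G*\psi(d)+\lambda^{-1}R\mu\,G*\big(\Phi(d)\xi\big)+o(\mu).
\end{equation}

Let $x\in\cT$. By \eqref{eq:small}, both $\omega m^{-\alpha}$ and $\omega^2$ are $o(\mu)$. Proposition \ref{prop:error}, Lemma \ref{lem:freeze}(2) and \eqref{eq:H} therefore give
\begin{align*}
u&=w(z)-a_w(z)H(p)+\omega\big(1+G_1*\psi(z)\big)+\lambda^{-1}R\mu\,G*\big(\Phi(d)\xi\big)+O(R^{1-\alpha}\mu),\\
V_\Gamma&=V(z)-a_V(z)H(p)+O(R^{1-\alpha}\mu),\\
H(p)&=\kappa\omega+R\mu\,\xi_R(p)+o(\mu).
\end{align*}
In the second line we used $1-V(2m)=O(\omega^2)$. In particular
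\begin{equation}\label{eq:inner}
|u-w(z)|\le C_*\omega\quad\text{in }\cT,
\end{equation}
so $g(u)=V(z)+b(z)(u-w(z))+o(\mu)$. Recalling that $q=ba_w-a_V$, we find
\begin{align*}
g(u)-V_\Gamma-\omega\psi(z)
&=\omega\big(b+b\,G_1*\psi-\psi-\kappa q\big)\\
&\quad+\lambda^{-1}R\mu\Big(b\,G*\big(\Phi(d)\xi\big)-\lambda q\,\xi_R(p)\Big)+O(R^{1-\alpha}\mu).
\end{align*}
The first bracket vanishes by Lemma \ref{lem:corrector}, and the second is controlled by Proposition \ref{prop:linear}. Dividing by $\lambda^{-1}R\mu$, we obtain
\[
\Phi(z)|\tilde\xi(x)|\le\Phi(z)-\frac{\delta\lambda}{2}+C\lambda R^{-\alpha}+o(1).
\]
Here $C$ and $\delta$ depend only on $s$. We now fix $R$ with $CR^{-\alpha}\le\delta/4$, and then $\lambda$ as in Proposition \ref{prop:linear}. For large $\ell$ it follows that $|\tilde\xi|\le1$ in $\cT$.

Let $x\notin\cT$. The function $\sigma$ is constant in $B_{|d(x)|}(x)$, so \eqref{eq:second} gives $|w_\Gamma-\sigma|\le C|d|^{-2s}$ and $|V_\Gamma-\sigma|\le C|d|^{-4s}$. With \eqref{eq:u} and $|d|>m^{2/3}$, we get
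\begin{equation}\label{eq:outer}
|u-\sigma|\le C_*m^{-4s/3}\quad\text{in }\R^3\setminus\cT.
\end{equation}
Since $g(\pm1)=\pm1$, $g'(\pm1)=0$ and $|\psi(d)|\le C|d|^{-2s}$,
\[
|g(u)-V_\Gamma-\omega\psi(d)|\le C_*m^{-8s/3}\le C_*\omega\,m^{-\alpha}=o(\mu).
\]
As $\Phi\ge\delta\lambda$, this shows that $\tilde\xi=o(1)$ outside $\cT$. The symmetries are preserved, so $\tilde\xi\in\cB$.

Finally $d(x_\eps)=\ell-\eps^{-1}\in[-1,1]$. By \eqref{eq:inner}, $\tilde\ell$ is well defined and $|\tilde\ell-\eps^{-1}|\le C_*\ell^{-2s}$. Thus $\cB\times I_\eps$ is mapped into itself.

\subsection{Continuity and conclusion}

With the weak-$*$ topology on $\cB$, the set $\cB\times I_\eps$ is convex, compact and metrizable. Let $(\xi_j,\ell_j)\to(\xi,\ell)$. Then $(\xi_j)_R\to\xi_R$ locally uniformly, with uniformly bounded gradients, so the solutions of \eqref{eq:ode} converge locally uniformly. Since $r(t)$ increases strictly to infinity with $|t|$, it follows that $d_j,m_j,\omega_j,\mu_j$ converge pointwise and that $\sigma_j\to\sigma$ almost everywhere. Hence $V_{\Gamma_j}\to V_\Gamma$ pointwise, and $v_j\to v$ weak-$*$.

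Because $G\in L^1$, we get $u_j\to u$ pointwise. By \eqref{eq:map}, $\tilde\ell_j\to\tilde\ell$ and $\tilde\xi_j\to\tilde\xi$ pointwise. As $|\tilde\xi_j|\le1$, the convergence is also weak-$*$. The Schauder--Tychonoff theorem now provides a fixed point.

At the fixed point \eqref{eq:conv} holds and $u(x_\eps)=0$, and \eqref{eq:close} has been proved above. In particular $|u|\le2$, so $|g(u)|\le1$. Since $G>0$ and $u$ is not constant, \eqref{eq:conv} gives $|u|<1$. \qed

\section{The reduced equation}\label{sec:reduced}

\subsection{A priori bounds: Proof of Proposition \ref{prop:surface}}\label{sec:apriori}

We have $|\cH|\le C_*\ell^{-2s}$, so $\dot\theta(0)<0$. On the maximal interval of positive times on which $0<\theta<\frac\pi2$, the meridian is the graph of an increasing function $F$ over some interval $(\ell,r_1)$. The flux $Y=r\sin\theta$, as a function of $r$, satisfies
\begin{equation}\label{eq:flux}
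Y'=rH,\qquad Y(\ell)=\ell,\qquad F'=\frac{Y}{\sqrt{r^2-Y^2}}.
\end{equation}
If $r_1<\infty$, then $Y/r$ tends to $0$ or $1$ as $r\to r_1$. Choose $\Lambda=\Lambda(R)\ge4$ with $R\Lambda^{-\alpha\beta}\le\kappa/2$.

For $r\le\Lambda\ell$ we have $|Y'|\le C_*\ell^{1-2s}$, hence $Y=\ell+o(1)(r-\ell)$. So $r_1>\Lambda\ell$, and $F'=(1+o(1))F_C'$ in this range. As $\cosh^{-1}\frac32<1<\cosh^{-1}2$, we get $F<\ell$ for $r\le\frac32\ell$ and $F>\ell$ for $r\ge2\ell$. Also $m\ge\ell\ge r^\beta$ for $r\le\Lambda\ell$.

For $\Lambda\ell\le r<r_1$, the choice of $\Lambda$ gives $cF^{-2s}\le H\le CF^{-2s}$, with constants independent of $R$. Since $F$ increases and $F^{-2s}\Lambda^2\ell^2=o(\ell)$,
\[
Y(r)\ge\frac\ell2+cF(r)^{-2s}(r^2-\Lambda^2\ell^2)\ge c\,r^2F(r)^{-2s}.
\]
With $F'\ge Y/r$ this yields $(F^{1+2s})'\ge cr$. Since $F(\Lambda\ell)^{1+2s}\ge\ell^{1+2s}\ge(\Lambda\ell)^2$, we conclude that $F\ge cr^\beta$. Inserting this in \eqref{eq:flux} gives $0<Y'\le Cr^{\beta-1}$, so
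\begin{equation}\label{eq:Y}
Y=(1+o(1))\ell+O(r^\beta),\qquad \ell/2\le Y\le r/2.
\end{equation}
Thus $r_1=\infty$, and
\[
F'=F_C'+O(|Y-\ell|/r)=(1+o(1))F_C'+O(r^{\beta-1}).
\]
Integration gives \eqref{eq:F}. The upper bound for $m$ follows from $F_C\le\ell\log(2r/\ell)$. Finally, $F'\le C(\ell+r^\beta)/r\le Cm/r$ for $r\ge\frac32\ell$, which is the bound for $\nabla m$. \qed

\subsection{Growth of the ends}

Let $r_*=\eps^{-1}|\log\eps|\,r_\eps$, so that $r_*^\beta=|\log\eps|/\eps$.

\begin{prop}\label{prop:growth}
Let $R$ be fixed and $\eps$ small. Uniformly for $(\xi,\ell)\in\cB\times I_\eps$:
\begin{enumerate}
\item[(i)] $F=(1+o(1))F_C$ for $r\le2r_*/|\log\eps|$;
\item[(ii)] $cr^\beta\le F\le C(\delta_0)r^\beta$ for $r\ge\delta_0r_*$, for each fixed $\delta_0>0$;
\item[(iii)] $F(r)/r^\beta\to A$ as $r/r_*\to\infty$, uniformly in $\eps$, where $A=A(s)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
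(i) By \eqref{eq:F}, it suffices to show that $r^\beta=o(F_C)$ when $r\ge4\ell$. If $r^\beta\le\ell/\log\ell$, use $F_C\ge\ell$. Otherwise $F_C\ge c\ell\log\ell$, while $r^\beta\le C\ell(\log\ell)^{1-\beta}$.

(ii) The lower bound is in \eqref{eq:m}. The function $\ell r^{-\beta}\log(2r/\ell)$ decreases for $r\ge4\ell$, and at $r=\delta_0r_*$ it is bounded independently of $\eps$. So \eqref{eq:F} gives the upper bound.

(iii) The equation for $w$, after a change of variable, reads
\[
z^{2s}w(z)\big(1-w(z)^2\big)=C_{1,s}\,\mathrm{P.V.}\!\int_\R\frac{w(z)-w(zt)}{|1-t|^{1+2s}}\,dt,
\]
where $C_{1,s}$ is the normalizing constant of $(-\p_{zz})^s$. Let $z\to+\infty$. By \eqref{eq:second} the range $|t-1|<\frac12$ contributes $O(z^{-2s})$, and the rest of the integral tends to $2\int_{-\infty}^0|1-t|^{-1-2s}dt=1/s$. Hence $z^{2s}(1-w(z))\to C_{1,s}/(2s)$. Put $\kappa_0=4^{-s}\kappa\,C_{1,s}/(2s)$.

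Take any sequence of data $(\eps_j,\xi_j,\ell_j)$ and radii $r_j$ with $r_j/r_*(\eps_j)\to\infty$, and set
\[
f_j(t)=r_j^{-\beta}F_j(r_jt),\qquad y_j(t)=r_j^{-\beta}Y_j(r_jt).
\]
On a compact subset of $(0,\infty)$ and for large $j$, part (ii) and \eqref{eq:Y} give $ct^\beta\le f_j\le Ct^\beta$ and $0<y_j\le Ct^\beta$. Moreover $\tau\to0$ there. By \eqref{eq:H} and \eqref{eq:flux}, the ratios $tf_j'/y_j$ and $y_j'/(\kappa_0tf_j^{-2s})$ tend to $1$ locally uniformly. So a subsequence of $f_j$ converges to a solution of $(tf')'=\kappa_0tf^{-2s}$ on $(0,\infty)$ with $ct^\beta\le f\le Ct^\beta$ and $|tf'|\le Ct^\beta$.

Write $f(t)=t^\beta h(\log t)$. Then
\[
h''+2\beta h'+\beta^2h=\kappa_0h^{-2s}\quad\text{on }\R,
\]
and $(h,h')$ stays in a compact subset of $\{h>0\}$. The energy $\frac12h'^2+\frac{\beta^2}2h^2+\frac{\kappa_0}{2s-1}h^{1-2s}$ has derivative $-2\beta h'^2$. By LaSalle's principle, at both $+\infty$ and $-\infty$ the orbit tends to the unique equilibrium $A=(\kappa_0/\beta^2)^{1/(2s+1)}$. The energy is therefore constant, and $h\equiv A$. Thus $f_j(1)\to A$.
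\end{proof}

\section{The zero level set: Proof of Theorem \ref{thm:main}}\label{sec:zero}

Let $u$ and $\Gamma$ be given by Proposition \ref{prop:fixed}. Since $R$ and $\lambda$ are now fixed, we write $C$ for $C_*$. By \eqref{eq:close}, every zero of $u$ lies within $C\ell^{-2s}$ of $\Gamma$. We have to show that the zero set is a graph over the horizontal plane, also near the neck, and that it inherits the asymptotics of $\Gamma$.

\smallskip
\emph{Step 1. A $C^2$ estimate.} Let $p\in\Gamma$. In $B_5(p)$, Lemma \ref{lem:graph} gives $d=t-Q(y)+O(\ell^{-2s})$. Hence $u-w(t-Q(y))$ is $O(\ell^{-2s})$ there, and its derivatives of each order $k$ are bounded independently of $\eps$ and $p$. By interpolation, its $C^2$ norm is at most $C_k\ell^{-2s(1-2/k)}$. Choosing $k$ large, we get
\begin{equation}\label{eq:C2}
\|u-w(t-Q(y))\|_{C^2(B_5(p))}=o(1/\ell).
\end{equation}
In particular each segment $\{p+z\nu(p):|z|<1\}$ contains exactly one zero, at which
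\begin{equation}\label{eq:grad}
\nabla u=w'(0)\nu(p)+o(1/\ell).
\end{equation}
So $\{u=0\}$ is a smooth surface of revolution and a normal graph over $\Gamma$. Its meridian is connected.

\smallskip
\emph{Step 2. The neck.} The zeros with $x_1>0$, $x_2=0$ and $|x_3|\le2$ lie in $B_5(p)$ for $p=(\ell,0,0)$. On the plane $x_2=0$ we have
\[
t-Q(y)=\ell-x_1-\tfrac12\dot\theta(0)x_3^2,\qquad \dot\theta(0)=-(1+o(1))\eps.
\]
By \eqref{eq:C2}, these zeros form the graph $x_1=\varrho(x_3)$ of an even function, and $\varrho(0)=\eps^{-1}$. Along this graph,
\[
u_1=-w'(0)+o(1),\qquad u_{33}=w'(0)\eps+o(\eps),\qquad u_3=O(\eps),\qquad u_{13}=O(\eps).
\]
Implicit differentiation gives $\varrho''=(1+o(1))\eps$. It follows that $u_3=-\varrho'u_1>0$ at the zeros with $0<x_3\le2$, and that
\begin{equation}\label{eq:neck}
\varrho(x_3)=\eps^{-1}+(1+o(1))\,\eps x_3^2/2.
\end{equation}

\smallskip
\emph{Step 3. The graph property.} At points of $\Gamma$ with $x_3\ge\frac12$ we have $\nu_3=(1+F'^2)^{-1/2}\ge c/\ell$. For $r\le4\ell$ this follows from \eqref{eq:F} and $1/F_C'=\sinh(F_C/\ell)$, and for $r\ge4\ell$ from $F'\le C$. By \eqref{eq:grad}, $u_3>0$ at the zeros with $x_3\ge1$. Together with Step 2, this shows that $r$ increases strictly from $\eps^{-1}$ to $\infty$ along the upper half of the meridian. Hence $\{u=0\}$ has the stated form $M_\eps$.

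\smallskip
\emph{Step 4. Asymptotics.} Where $F_\eps\le2$, assertion (i) follows from \eqref{eq:neck}, because $\cosh^{-1}(1+t)=\sqrt{2t}\,(1+O(t))$. Where $F_\eps(r)\ge1$, there is $\hat r$ with
\[
|\hat r-r|+|F(\hat r)-F_\eps(r)|\le C\ell^{-2s}.
\]
Then $F(\hat r)\ge\frac12$, so $\hat r-\ell\ge c/\ell$ by \eqref{eq:F}. Since $|\ell-\eps^{-1}|\le C\ell^{-2s}$ and $2s>1$, we obtain $\eps r-1=(1+o(1))(\hat r/\ell-1)$. The function $\cosh^{-1}(1+t)$ is increasing and concave and vanishes at $t=0$. Therefore
\[
\eps^{-1}\cosh^{-1}(\eps r)=(1+o(1))F_C(\hat r),\qquad F_\eps(r)=(1+o(1))F(\hat r),
\]
and (i) follows from Proposition \ref{prop:growth}(i). Assertions (ii) and (iii) follow from the other two parts of that proposition, since $|\hat r-r|+|F(\hat r)-F_\eps(r)|\le1$. \qed

\section{Instability of the solution}\label{sec:unstable}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Here constants may depend on $\eps$. By \eqref{eq:close}, we have $0\le g'(u)\le\frac12$ outside a set $S=\{|d|\le C\}$. The ends of $\Gamma$ are Lipschitz graphs, so $|S\cap B_\rho(x)|\le C\rho^2$ for all $x$ and $\rho$. From \eqref{eq:conv},
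\[
|\nabla u|\le G*\big(C\mathbf 1_S+\tfrac12|\nabla u|\big).
\]
Thus the finite quantity $N(\rho)=\sup_x\int_{B_\rho(x)}|\nabla u|$ satisfies $N(\rho)\le C\rho^2+\frac12N(\rho)$, that is, $N(\rho)\le C\rho^2$. As $\nabla u$ is bounded and $2<1+2s<3$, it follows that for $T\ge2$
\begin{equation}\label{eq:mass}
\sup_x\int\frac{|\nabla u(X)|}{|x-X|^{1+2s}}\,dX\le C,\qquad \int_{B_T}\frac{|\nabla u(x)|}{\angles x^{2}}\,dx\le C\log T.
\end{equation}

The function $\phi=\p_1u$ solves the linearized equation. It is odd in $x_1$ and not identically zero, so it changes sign. Let $\zeta=(1-\log\angles x/\log T)_+$, and let $J=C_{3,s}|x-X|^{-3-2s}$ be the kernel of $\Ds$. Testing the linearized equation with $\phi\zeta^2$ gives $\cQ(\phi\zeta)=\frac12\iint\phi(x)\phi(X)(\zeta(x)-\zeta(X))^2J$. Hence
\[
\cQ(|\phi|\zeta)=\frac12\iint\phi(x)\phi(X)\big(\zeta(x)-\zeta(X)\big)^2J-\iint\big(|\phi(x)\phi(X)|-\phi(x)\phi(X)\big)\zeta(x)\zeta(X)\,J.
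\]
For $|x|\le|X|$ we have $|\zeta(x)-\zeta(X)|\le\mathbf 1_{B_T}(x)\,|x-X|/(\angles x\log T)$. So the first integral is $O(1/\log T)$ by \eqref{eq:mass}. The second is positive for large $T$ and nondecreasing in $T$. Therefore $\cQ(|\phi|\zeta)<0$ for large $T$. Since $|\phi|\zeta$ is Lipschitz with compact support, a mollification of it violates the stability inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. 95 (1960), 263--273.

\bibitem{CS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015), 911--941.

\bibitem{CSo} L. Caffarelli and P. E. Souganidis, \emph{Convergence of nonlocal threshold dynamics approximations to front propagation}, Arch. Ration. Mech. Anal. 195 (2010), 1--23.

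\bibitem{CLW} H. Chan, Y. Liu and J. Wei, \emph{Existence and instability of deformed catenoidal solutions for fractional Allen--Cahn equation}, arXiv:1711.03215.

\bibitem{DDW} J. D\'avila, M. del Pino and J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018), 111--175.

\bibitem{DOPT} A. De Masi, E. Orlandi, E. Presutti and L. Triolo, \emph{Stability of the interface in a model of phase separation}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 1013--1022.

\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, \emph{Entire solutions of the Allen--Cahn equation and complete embedded minimal surfaces of finite total curvature in $\R^3$}, J. Differential Geom. 93 (2013), 67--131.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977), 335--361.

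\bibitem{FS} A. Figalli and J. Serra, \emph{On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$}, Invent. Math. 219 (2020), 153--177.

\bibitem{GLW} C. Gui, Y. Liu and J. Wei, \emph{Two-end solutions to the Allen--Cahn equation in $\R^3$}, Adv. Math. 320 (2017), 926--992.

\bibitem{HRSV} F. Hamel, X. Ros-Oton, Y. Sire and E. Valdinoci, \emph{A one-dimensional symmetry result for a class of nonlocal semilinear equations in the plane}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 469--482.

\bibitem{IS} C. Imbert and P. E. Souganidis, \emph{Phasefield theory for fractional diffusion-reaction equations and applications}, arXiv:0907.5524.

\bibitem{IPS} H. Ishii, G. E. Pires and P. E. Souganidis, \emph{Threshold dynamics type approximation schemes for propagating fronts}, J. Math. Soc. Japan 51 (1999), 267--308.

\bibitem{Modica} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987), 123--142.

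\bibitem{PR} F. Pacard and M. Ritor\'e, \emph{From constant mean curvature hypersurfaces to the gradient theory of phase transitions}, J. Differential Geom. 64 (2003), 359--423.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 479--500.

\end{thebibliography}

\end{document}
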